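\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\LT}{\mathcal{L}_0}
\newcommand{\Le}{\mathcal{L}_{\eps}}
\newcommand{\Lh}{\hat{\mathcal{L}}_{\eps}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Escape rates and metastability from the Lasota--Yorke inequality]{Escape Rates and Metastability for Random Maps from the Lasota--Yorke Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bahsoun and Vaienti on the limit of the stationary density of a randomly perturbed metastable interval map. The proof uses neither an analysis of the jumps of the density nor spectral perturbation theory, and it allows an arbitrary noise space. The same argument yields their escape rate formulae for random holes, with two corrections and without a mixing assumption.
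\end{abstract}
\maketitle

\section{Introduction}
A hole turns a dynamical system into an open one: orbits are followed only until they enter the hole, and the surviving mass decays at the so-called escape rate \cite{DY}. Bunimovich and Yurchenko \cite{BY} found that this rate is sensitive to the position of the hole, and Keller and Liverani \cite{KL2} computed it to first order for holes that shrink to a point. Two open systems that leak into each other form a metastable system, a basic model of the slow exchange between molecular conformations or ocean gyres. For piecewise expanding maps, Gonz\'alez-Tokman, Hunt and Wright \cite{GHW} proved that the invariant density of such a system approaches a convex combination of the two unperturbed densities, with weights inversely proportional to the measures of the holes. Bahsoun and Vaienti carried the escape rate formulae \cite[Theorem 2.1]{BV} and the metastability theorem \cite[Theorem 3.4]{BV} over to i.i.d.\ random perturbations.

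\bigskip

Both theorems require integrating an eigenfunction of a perturbed transfer operator over a vanishing hole, and $L^1$ convergence gives no information at that scale. For metastability, the known remedy is to split the density into a continuous part and a jump part. One then proves a uniform Lipschitz bound for the first, locates the jumps on the postcritical orbits, and shows that they decay along those orbits. This is the method of \cite{GHW,BV}, and the later works \cite{DW,GP} rely on it. It is the reason why the noise space in \cite[Theorem 3.4]{BV} is finite; see \cite[Remark 3.10]{BV}. The recent resolvent approach of Marcondes and Vaienti \cite{MV} treats absolutely continuous transition kernels, which excludes finite noise, and it uses the spectral perturbation theorems of \cite{KL1,KL2}. Those two theorems are also the source of the escape rate formulae in \cite{BV}. See \cite{AFGV} for quenched formulae and \cite{HY} for deterministic holes in $\phi$-mixing systems.

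\bigskip

Here all of these tools are replaced by one observation. If $\Le\rho_\eps=\rho_\eps$, then $\rho_\eps-\Le^nf=\Le^n(\rho_\eps-f)$, so the Lasota--Yorke inequality gives
$$\|\rho_\eps-\Le^nf\|_\infty\le A\gamma^n\|\rho_\eps-f\|_{BV}+B\|\rho_\eps-f\|_1 .$$
Take $f$ smooth and $L^1$-close to a limit point of $\rho_\eps$. Along the corresponding sequence, $\rho_\eps$ is \emph{uniformly} close to $\Le^nf$, with $n$ independent of $\eps$. The function $\Le^nf$ is an average of finite sums over preimages, and its limit on the holes can be read off directly.

\bigskip

We obtain the metastability theorem in full, and for any noise space. We also obtain the escape rate theorem, except for two assertions that are false as printed. These are the strict positivity of the eigenfunction and the formula for lopsided holes at an orientation reversing periodic point. We prove corrected versions and give counterexamples in Remark \ref{corrections}.

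\bigskip

Several ingredients are borrowed. The reduction of metastability to uniform convergence on the holes, by compactness and a balance of fluxes, is due to \cite{GHW}, and to \cite{BV} in the random case. Using a uniform Lasota--Yorke inequality with $\eps\to0$ first and $n\to\infty$ afterwards is standard in stability theory \cite{K,KL1,KL2}. Conditionally invariant densities were constructed by a fixed point argument in \cite{PY}. Our contribution is to show that the estimate displayed above makes the remaining machinery unnecessary.

\bigskip

Section \ref{Open} treats random holes and proves Theorem \ref{escape}. Section \ref{Meta} treats metastability and proves Theorem \ref{main}. The latter proof takes from Section \ref{Open} only the notation, the classical inequality \eqref{classical} and Lemma \ref{key}.

\section{Escape rate formulae for maps with random holes}\label{Open}

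\subsection{Notation}
Let $m$ be Lebesgue measure on $I=[0,1]$. A \emph{density} is a nonnegative function of integral one, and an \emph{acim} is an absolutely continuous invariant probability measure. We write $V_Jf$ for the essential variation of $f$ on an interval $J$, and set $Vf=V_If$ and $\|f\|_{BV}=Vf+\|f\|_1$. Recall that
\begin{equation}\label{sup}
\|f\|_{L^\infty(J)}\le V_Jf+\frac1{m(J)}\int_J|f|\,dm,\qquad\text{so that}\quad\|f\|_\infty\le\|f\|_{BV}.
\end{equation}
The variation is lower semicontinuous on $L^1$, and the variation of an average is at most the average of the variations. Closed balls of $BV$ are compact in $L^1$ by Helly's theorem.

\subsection{The closed system}
Let $T:I\to I$ satisfy the following conditions.

\smallskip
\noindent{\bf (O1)} There is a set $\mathcal C_0=\{0=c_0<\dots<c_q=1\}$ such that the restriction of $T$ to each $Z_i=(c_{i-1},c_i)$ extends to a $C^2$ function $T_i$ on a neighbourhood of $\bar Z_i$.

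\noindent{\bf (O2)} $|T'|\ge\kappa^{-1}>1$ outside $\mathcal C_0$.

\noindent{\bf (O3)} $T$ has a unique acim $\mu=\rho m$, and $\mu$ is equivalent to $m$.

\smallskip
Under (O1) and (O2), every invariant density is in $BV$ \cite{LY} and is bounded away from zero on its support \cite[Chapter 8]{BG}. Thus $\operatorname{ess\,inf}\rho>0$. The transfer operator of a piecewise monotone map $S$ is
$$\mathcal L_Sf(x)=\sum_{Sy=x}\frac{f(y)}{|S'(y)|},$$
where partition points are left out of the sum. We put $\LT=\mathcal L_T$.

\subsection{Random holes}
Fix $z\in(0,1)$ and intervals $H_\eps\ni z$ with $m(H_\eps)\to0$ as $\eps\to0$. At each time step, a point $\omega$ is drawn independently from a probability space $(\Omega_\eps,\theta_\eps)$, and an interval $H_\omega$ with $z\in H_\omega\subseteq H_\eps$ acts as the hole. Throughout the paper, dependence on $\omega$ is measurable. We suppose that
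$$\Delta_\eps:=\int_{\Omega_\eps}\mu(H_\omega)\,d\theta_\eps(\omega)>0,$$
and we assume:

\smallskip
\noindent{\bf (O4)} $T$ and $\rho$ are continuous at $z$.

\smallskip
Call $j\ge1$ a \emph{return time} if one of the one-sided limits $T^j(z\pm)$ equals $z$. The point $z$ is \emph{non-periodic} if there is no return time, and has \emph{minimal period} $p$ if $p$ is the least return time. These are the usual notions when the orbit of $z$ avoids the discontinuities of $T$. Otherwise both sides of $z$ have to be followed, as is implicit in the proof in \cite{BV}.

\subsection{The averaged open transfer operator}
Let $u_\eps=\int\one_{H_\omega}\,d\theta_\eps(\omega)$, so that $u_\eps(x)$ is the probability that $x$ lies in the hole. The transfer operator of the open system is
\begin{equation}\label{openop}
\Lh f=\int_{\Omega_\eps}\LT(f\one_{I\setminus H_\omega})\,d\theta_\eps(\omega)=\LT\big((1-u_\eps)f\big).
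\end{equation}
Its iterates are $\Lh^nf=\LT^n(w_nf)$, where $w_n=\prod_{j=0}^{n-1}(1-u_\eps\circ T^j)$.

\subsection{Statement of the main result of Section \ref{Open}}
\begin{theorem}\label{escape}
Assume {\rm (O1)--(O4)}. For all small $\eps$ there are $e_\eps\in(0,1)$ and a density $g_\eps\in BV$ with $\Lh g_\eps=e_\eps g_\eps$. For some $n_0$ independent of $\eps$, we have $g_\eps>0$ almost everywhere outside $\bigcup_{j=1}^{n_0}T^jH_\eps$. The following hold as $\eps\to0$.
\begin{enumerate}
\item If $z$ is non-periodic, then $(1-e_\eps)/\Delta_\eps\to1$.
\item Suppose that $z$ has minimal period $p$, that $T^p$ is $C^1$ near $z$, and that
\begin{equation}\tag{\textbf{C}}
\frac1{m(H_\eps)}\int_{\Omega_\eps}m(H_\omega)\,d\theta_\eps(\omega)\to1 .
\end{equation}
Let $\psi$ be the local inverse of $T^p$ that fixes $z$, and let $G_\eps=H_\eps\cup\psi H_\eps$. Then
$$\frac{1-e_\eps}{\mu(G_\eps)}\to1-\frac1{|(T^p)'(z)|}.$$
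In particular, if $(T^p)'(z)>0$, or if the intervals $H_\eps$ are centred at $z$, then $G_\eps=H_\eps$ and
\begin{equation}\label{periodic}
\frac{1-e_\eps}{\Delta_\eps}\to1-\frac1{|(T^p)'(z)|}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The condition called (C) in \cite{BV} refers to the normalization $m(H_\eps)=\eps$. It asks that $m(H_\omega)\in(\eps-\eps^\upsilon,\eps)$ with probability greater than $1-\eps^\upsilon$, for some $\upsilon>1$, and so it implies ours. In \cite{BV} the map is also assumed to be mixing. Then $\Lh$ has only one eigenvalue near $1$ for small $\eps$ \cite{KL1}, so $e_\eps$ is the leading eigenvalue considered there. We do not use this fact.
\end{remark}

\begin{remark}\label{corrections}
In \cite[Theorem 2.1]{BV} it is asserted that $g_\eps>0$ everywhere, and that \eqref{periodic} holds whatever the shape of the holes. Both assertions can fail. Let $H_\omega=[z,z+\omega]$ for $0\le\omega\le\eps$, with $\omega$ uniformly distributed on $(\eps-\eps^2,\eps)$.
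\begin{enumerate}
\item Let $Tx=\frac{1+\sqrt5}2\,x\bmod1$ and $z=1/2$. Points near $Tz$ have a single preimage, and $u_\eps=1$ on $[z,z+\eps-\eps^2]$. Hence $g_\eps$ vanishes on the image of this interval.
\item Let $Tx=-2x\bmod1$ and $z=1/3$. Then $G_\eps=[z-\eps/2,z+\eps]$, so $(1-e_\eps)/\Delta_\eps$ tends to $3/4$ rather than $1/2$.
\end{enumerate}
In the setting of part (2) of the theorem, \eqref{periodic} holds exactly when $\mu(G_\eps)/\mu(H_\eps)\to1$.
\end{remark}

\subsection{Proof of Theorem \ref{escape}}
We first recall the inequality of Lasota and Yorke \cite{LY}. Let $S:I\to I$ be $C^2$ on each interval $Z$ of a finite partition, with $m(Z)\ge\ell$, $|S'|\ge\lambda$ and $|S''|\le D|S'|^2$. Then
\begin{equation}\label{classical}
V(\mathcal L_Sf)\le\frac2\lambda\sum_ZV_Zf+\Big(D+\frac2{\lambda\ell}\Big)\|f\|_1 .
\end{equation}
Indeed, $Z=(s,t)$ contributes at most $V_Z(f/|S'|)+\lambda^{-1}(|f(s+)|+|f(t-)|)$. The first term is at most $\lambda^{-1}V_Zf+D\int_Z|f|\,dm$, and $|f(s+)|+|f(t-)|\le V_Zf+2\ell^{-1}\int_Z|f|\,dm$.

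A family of linear operators $P_\eps$ satisfies a \emph{uniform Lasota--Yorke inequality} if there are $A,B>0$ and $\gamma\in(0,1)$ such that, for all $\eps$, $n$ and $f\in BV$,
\begin{equation}\label{LY}
\|P_\eps^nf\|_{BV}\le A\gamma^n\|f\|_{BV}+B\|f\|_1 .
\end{equation}
Both theorems rest on the next lemma, in which $\eps$ may tend to $0$ along a sequence.

\begin{lemma}\label{key}
Let $P_\eps$ satisfy \eqref{LY}, and let $P_\eps g_\eps=e_\eps g_\eps$ with $e_\eps\to1$. Suppose that the $g_\eps$ are bounded in $BV$ and converge to $g$ in $L^1$. Then for every $f\in BV$,
$$\limsup_{n\to\infty}\,\limsup_{\eps\to0}\|g_\eps-P_\eps^nf\|_\infty\le B\|g-f\|_1 .$$
\end{lemma}
\begin{proof}
We have $g_\eps-P_\eps^nf=(1-e_\eps^n)g_\eps+P_\eps^n(g_\eps-f)$. By \eqref{sup} and \eqref{LY},
$$\|g_\eps-P_\eps^nf\|_\infty\le|1-e_\eps^n|\,\|g_\eps\|_{BV}+A\gamma^n\|g_\eps-f\|_{BV}+B\|g_\eps-f\|_1 .$$
Let $\eps\to0$ and then $n\to\infty$.
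\end{proof}

We state the next step for general functions $u_\eps$, so that it also serves for Corollary \ref{ratio}.

\begin{proposition}\label{general}
Let $T$ satisfy {\rm (O1)} and {\rm (O2)} and have a unique acim $\mu=\rho m$. Let $u_\eps:I\to[0,1]$ satisfy $Vu_\eps\le W$ and $0<\|u_\eps\|_1\to0$. Put $\Delta_\eps=\int u_\eps\,d\mu$, suppose that $\|u_\eps\|_1=O(\Delta_\eps)$, and let $\Lh f=\LT((1-u_\eps)f)$. Then for small $\eps$ there are a density $g_\eps\in BV$ and a number $e_\eps>0$ with $\Lh g_\eps=e_\eps g_\eps$, such that
\begin{equation}\label{twolimits}
\lim_{n\to\infty}\limsup_{\eps\to0}\|g_\eps-\Lh^n\rho\|_\infty=0,\qquad
\lim_{n\to\infty}\limsup_{\eps\to0}\frac{|1-e_\eps-R_{n,\eps}|}{\Delta_\eps}=0,
\end{equation}
where\footnote{The ratio $R_{n,\eps}/\Delta_\eps$ equals $1-\sum_{k<n}q_{k,\eps}$ in the notation of \cite{KL2,BV}. It has the form of O'Brien's expression for the extremal index \cite{OB}.}
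$$R_{n,\eps}=\int u_\eps\prod_{j=1}^n(1-u_\eps\circ T^j)\,d\mu .$$
\end{proposition}
\begin{proof}
\emph{The uniform inequality.} Let $Z$ be an interval of the natural partition for $T^n$. The maps $T^j$, $j<n$, are monotone on $Z$, so $V_Zw_n\le nW$ and $V_Z(w_nf)\le V_Zf+nW\|f\|_{L^\infty(Z)}$. By \eqref{sup}, and by \eqref{classical} with $S=T^n$,
$$\|\Lh^nf\|_{BV}\le2(1+nW)\kappa^n\|f\|_{BV}+B_n\|f\|_1,$$
with $B_n\ge1$ independent of $\eps$. Fix $N$ with $2(1+NW)\kappa^N\le\frac12$. Since $\Lh$ does not increase the $L^1$ norm, iterating in blocks of length $N$ gives \eqref{LY} for $\Lh$.

\emph{The eigenfunction.} The norm $\|f\|_{(\eps)}=\sum_{j=0}^{N-1}\|\Lh^jf\|_{BV}$ lies between $\|f\|_{BV}$ and $C\|f\|_{BV}$, with $C$ independent of $\eps$. Put $M=4CB_N$. The set $K$ of densities with $\|f\|_{(\eps)}\le M$ contains $1$, is convex, and is compact in $L^1$. For $f\in K$ and small $\eps$,
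\begin{gather*}
\|\Lh f\|_{(\eps)}\le\|f\|_{(\eps)}-\tfrac12\|f\|_{BV}+B_N\le\big(1-\tfrac1{4C}\big)M,\\
\|\Lh f\|_1\ge1-M\|u_\eps\|_1\ge1-\tfrac1{4C}.
\end{gather*}
So $f\mapsto\Lh f/\|\Lh f\|_1$ maps $K$ continuously into itself. Schauder's theorem gives a fixed point $g_\eps$, and we put $e_\eps=\|\Lh g_\eps\|_1$.

\emph{The limits.} Integrating the eigenvalue equation gives
\begin{equation}\label{loss}
1-e_\eps=\int u_\eps g_\eps\,dm\le M\|u_\eps\|_1\to0 .
\end{equation}
Moreover $\|\LT g_\eps-g_\eps\|_1\le2(1-e_\eps)$, so every $L^1$ limit point of $g_\eps$ is an invariant density. By compactness and uniqueness, $g_\eps\to\rho$ in $L^1$. Lemma \ref{key} with $f=\rho$ now gives the first limit in \eqref{twolimits}. Next, the invariance of $\mu$ and the identity $w_{n+1}=(1-u_\eps)\,w_n\circ T$ give
$$\int u_\eps\,\Lh^n\rho\,dm=\int(w_n-w_{n+1})\,d\mu=\int(w_n\circ T-w_{n+1})\,d\mu=R_{n,\eps}.$$
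With \eqref{loss}, this yields $|1-e_\eps-R_{n,\eps}|\le\|u_\eps\|_1\|g_\eps-\Lh^n\rho\|_\infty$, and the second limit follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{escape}]
Proposition \ref{general} applies with $W=2$, because $\operatorname{ess\,inf}\rho>0$. Outside $\bigcup_{j=1}^nT^jH_\eps$ we have $\Lh^n\rho=\rho$ almost everywhere, so the first limit in \eqref{twolimits} gives the positivity statement. The inequality $e_\eps<1$ holds because $e_\eps=1$ would force $\LT g_\eps=g_\eps$, hence $g_\eps=\rho$, and then $\Delta_\eps=0$ by \eqref{loss}.

If $j$ is not a return time, then $H_\eps\cap T^{-j}H_\eps\subseteq\{z\}$ for small $\eps$. In case (1), therefore, $R_{n,\eps}=\Delta_\eps$ for fixed $n$ and small $\eps$, and \eqref{twolimits} gives the result.

In case (2), write $H=H_\eps$ and $G=G_\eps$, and fix $n\ge2p$. We have $0\le u_\eps\le\one_H$, and (C) gives $\int(\one_H-u_\eps)\,d\mu=o(\Delta_\eps)$. Replacing $u_\eps$ by $\one_H$ in each of the $n+1$ factors of $R_{n,\eps}$, we get
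$$R_{n,\eps}=\mu\{x\in H:\ T^jx\notin H\text{ for }1\le j\le n\}+o(\Delta_\eps).$$
Since $T^p$ is a local diffeomorphism fixing $z$, the return times are the multiples of $p$. For small $\eps$ and $kp\le n$, a point $x\in H$ satisfies $T^{kp}x\in H$ exactly when $x\in\psi^kH$. The map $\psi^2$ is an increasing contraction fixing $z$, so $\psi^2H\subseteq H$. Hence
$$\bigcup_{1\le k\le n/p}\psi^kH=\psi H\cup\psi^2H=\psi G\subseteq G .$$
Up to a null set, the points that do not return thus form $H\setminus\psi G=G\setminus\psi G$. As $\rho$ and $\psi'$ are continuous at $z$,
$$R_{n,\eps}=\big(1-|\psi'(z)|+o(1)\big)\mu(G)+o(\Delta_\eps).$$
The leading term does not depend on $n$, and $\Delta_\eps\le\mu(G)$, so \eqref{twolimits} gives the first formula in (2). Finally, \eqref{periodic} follows when $G=H$, because $\mu(H)/\Delta_\eps\to1$.
\end{proof}

\section{Metastability under random perturbations}\label{Meta}
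We now consider a map with two invariant intervals, and random perturbations that let mass pass between them.

\subsection{The unperturbed system}
The map $T:I\to I$ satisfies the following conditions. At points of $\mathcal C_0$ it is regarded as taking all of its one-sided limits as values.

\smallskip
\noindent{\bf (A1)} $T$ satisfies (O1).

\noindent{\bf (A2)} $|T'|\ge\beta>2$ outside $\mathcal C_0$.

\noindent{\bf (A3)} For some $b\in(0,1)$, the intervals $I_l=[0,b]$ and $I_r=[b,1]$ satisfy $T(I_*\setminus\{b\})\subseteq I_*$ for $*\in\{l,r\}$.

\noindent{\bf (A4)} The finite set $H_0=T^{-1}\{b\}\setminus\{b\}$ of \emph{infinitesimal holes} is contained in
$$E:=I\setminus\bigcup_{n\ge1}T^n\mathcal C_0 .$$

\noindent{\bf (A5)} $T$ has exactly two ergodic acims $\mu_l=\rho_lm$ and $\mu_r=\rho_rm$, carried by $I_l$ and $I_r$, and $\rho_*>0$ on $H_0\cap I_*$.

\smallskip
In (A5), the value of $\rho_*$ at a point is the mean of its one-sided limits. Lemma \ref{local} will show that these limits agree on $H_0$.

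\subsection{Random perturbations on an arbitrary noise space}
Let $(\Omega_\eps,\theta_\eps)$ be any probability space. At each time step we draw $\omega\in\Omega_\eps$ independently and apply a map $T_\omega:I\to I$, subject to two conditions.

\smallskip
\noindent{\bf (B1)} There are points $0=c_{0,\omega}<\dots<c_{q,\omega}=1$ such that $T_\omega$ is $C^2$ on each $Z_{i,\omega}=(c_{i-1,\omega},c_{i,\omega})$. On these intervals $|T_\omega'|\ge\beta$ and $|T_\omega''|\le D|T_\omega'|$, with $D$ independent of $\eps$ and $\omega$. For each $i$, as $\eps\to0$,
$$c_{i,\omega}\to c_i\quad\text{and}\quad\sup_{Z_{i,\omega}}|T_\omega-T_i|\to0,\qquad\text{uniformly in }\omega\in\Omega_\eps .$$

\noindent{\bf (B2)} (i) If $b\notin\mathcal C_0$, then $Tb=b$ and $T_\omega b=b$ for all $\omega$. (ii) If $b\in\mathcal C_0$, then $T(b-)<b<T(b+)$ and $b$ is a partition point of every $T_\omega$.

\begin{remark}
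These are the hypotheses of \cite{BV}, without the finiteness of $\Omega_\eps$. The uniform distortion bound is not displayed in their (B1), but it is treated as part of the standing assumptions in the proof of \cite[Lemma 3.8]{BV}.
\end{remark}

For small $\eps$ all the $Z_{i,\omega}$ have length at least some $\ell>0$. The mean value theorem and the distortion bound give $|T_\omega'|\le e^D/\ell$, so $T_\omega''$ is uniformly bounded. For $\phi=T_\omega-T_i$ on $Z_{i,\omega}$ and $0<t<\ell/2$, Taylor's formula gives $\|\phi'\|_\infty\le2t^{-1}\|\phi\|_\infty+t\|\phi''\|_\infty$. Therefore
\begin{equation}\label{C1}
\sup_{Z_{i,\omega}}|T_\omega'-T_i'|\to0,\qquad\text{uniformly in }\omega\in\Omega_\eps .
\end{equation}

The transfer operator of the random system is
$$\Le f=\int_{\Omega_\eps}\mathcal L_{T_\omega}f\,d\theta_\eps(\omega),$$
and a density is \emph{stationary} if $\Le$ fixes it. We include $\eps=0$ by letting $\Omega_0$ be a single point, with $T_\omega=T$. Averaging \eqref{classical} over $\omega$ and iterating shows that, for small $\eps\ge0$, the operators $\Le$ satisfy \eqref{LY} with $A=1$ and $\gamma=2/\beta$. The Ces\`aro averages of $\Le^n1$ therefore accumulate in $L^1$ at a stationary density $\rho_\eps$ with $\|\rho_\eps\|_{BV}\le1+B$. As in \cite{BV}, we assume:

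\smallskip
\noindent{\bf (R1)} For $\eps>0$, $\rho_\eps$ is the only stationary density.

\subsection{Holes of the perturbed system}
Mass changes sides through the sets
$$H_{l,\omega}=\{x<b:\ T_\omega x>b\},\qquad H_{r,\omega}=\{x>b:\ T_\omega x<b\},$$
from which we omit the partition points of $T_\omega$. They differ from the holes of \cite{BV} by finite sets. Put
$$u_{*,\eps}=\int_{\Omega_\eps}\one_{H_{*,\omega}}\,d\theta_\eps(\omega),\qquad
\Delta_{*,\eps}=\int_{\Omega_\eps}\mu_*(H_{*,\omega})\,d\theta_\eps(\omega)=\int u_{*,\eps}\,\rho_*\,dm .$$
The \emph{limiting averaged holes ratio} is
$$l.a.h.r.=\lim_{\eps\to0}\frac{\Delta_{r,\eps}}{\Delta_{l,\eps}}\in[0,\infty],$$
provided that the quotient is not $0/0$ for small $\eps$ and that the limit exists. The open system on $I_*$ has the transfer operator $\hat{\mathcal L}_{*,\eps}f=\LT((1-u_{*,\eps})f)$, acting on functions carried by $I_*$.

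\subsection{Statement of the main result of Section \ref{Meta}}
\begin{theorem}\label{main}
Assume {\rm (A1)--(A5)}, {\rm (B1)}, {\rm (B2)} and {\rm (R1)}, and suppose that the $l.a.h.r.$ exists. Define $\alpha\in[0,1]$ by $\alpha/(1-\alpha)=l.a.h.r.$ Then
$$\lim_{\eps\to0}\big\|\rho_\eps-\alpha\rho_l-(1-\alpha)\rho_r\big\|_1=0 .$$
\end{theorem}

The weights can also be expressed through escape rates.

\begin{corollary}\label{ratio}
Suppose also that $\Delta_{l,\eps}$ and $\Delta_{r,\eps}$ are positive. For small $\eps$ there are densities $g_{*,\eps}\in BV$ on $I_*$ and numbers $e_{*,\eps}\in(0,1)$ with $\hat{\mathcal L}_{*,\eps}g_{*,\eps}=e_{*,\eps}g_{*,\eps}$, such that
$$\lim_{\eps\to0}\frac{1-e_{*,\eps}}{\Delta_{*,\eps}}=1,\qquad\text{and hence}\qquad\lim_{\eps\to0}\frac{1-e_{r,\eps}}{1-e_{l,\eps}}=\frac\alpha{1-\alpha}.$$
\end{corollary}

\begin{remark}
In \cite[Corollary 3.5]{BV} the last quotient is printed with $l$ and $r$ interchanged. The additional hypothesis (B4) made there is not needed.
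\end{remark}

\subsection{Three lemmas and the proof of Theorem \ref{main}}
We first check that the holes shrink to $H_0$, as noted in \cite{GHW}.

\begin{lemma}\label{shrink}
Let $U$ be a neighbourhood of $H_0\cap I_*$. For small $\eps$ we have $H_{*,\omega}\subseteq U$ for all $\omega\in\Omega_\eps$.
\end{lemma}
\begin{proof}
By symmetry take $*=l$. Let $\eps_k\to0$, $\omega_k\in\Omega_{\eps_k}$ and $x_k\in H_{l,\omega_k}$, with $x_k\to x$. We must show that $x\in H_0$. We may assume that $x_k\in Z_{i,\omega_k}$ for a fixed $i$. Then $x\in\bar Z_i$, $x\le b$ and $T_i(x)\ge b$. If $x<b$, then (A3) forces $T_i(x)=b$, so $x\in H_0$.

It remains to exclude $x=b$. In case (i) of (B2), we have $T'(b)>0$ by (A3). For large $k$, the map $T_{\omega_k}$ is then increasing on $Z_{i,\omega_k}\ni b$ and fixes $b$, so $T_{\omega_k}x_k<b$. In case (ii), $Z_{i,\omega_k}$ lies to the left of $b$, hence so does $Z_i$, and $T_i(b)=T(b-)<b$. Both conclusions are contradictions.
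\end{proof}

In the next lemma the operators are evaluated pointwise, by their defining formulae.

\begin{lemma}\label{finite}
Let $f$ be continuous on $I$, let $n\ge0$ and let $y\in E$. Then
$$\Le^nf(x)\to\LT^nf(y)\qquad\text{as }(\eps,x)\to(0,y),\ \eps\ge0 .$$
\end{lemma}
\begin{proof}
The case $n=0$ is clear. Assume the claim for $n$ at all points of $E$, and let $y\in E$. All preimages of $y$ lie in $E$. Also, $y$ is not an endpoint of any interval $T(Z_i)$, since these endpoints belong to $T\mathcal C_0$.

By (B1), the endpoints of $T_\omega(Z_{i,\omega})$ tend to those of $T(Z_i)$, uniformly in $\omega$. So for $(\eps,x)$ near $(0,y)$ and every $\omega\in\Omega_\eps$, the point $x$ has a $T_\omega$-preimage $x_{i,\omega}\in Z_{i,\omega}$ for exactly those $i$ for which $y$ has a $T$-preimage $y_i\in Z_i$. Uniformly in $\omega$, we have $\beta|x_{i,\omega}-y_i|\le|x-T_\omega y_i|\to0$, and then $T_\omega'(x_{i,\omega})\to T'(y_i)$ by \eqref{C1}. The inductive hypothesis at the finitely many points $y_i$ gives
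\[
\Le^{n+1}f(x)=\int_{\Omega_\eps}\sum_i\frac{\Le^nf(x_{i,\omega})}{|T_\omega'(x_{i,\omega})|}\,d\theta_\eps(\omega)\to\sum_i\frac{\LT^nf(y_i)}{|T'(y_i)|}=\LT^{n+1}f(y).\qedhere
\]
\end{proof}

Lemma \ref{key} transfers this convergence from a fixed iterate to the stationary density.

\begin{lemma}\label{local}
Let $g\in BV$ be a $T$-invariant density, and let $y\in E$.
\begin{enumerate}
\item The function $g$ has no jump at $y$.
\item If $\rho_\eps\to g$ in $L^1$ along a sequence $\eps\to0$, and $J_\eps$ are intervals shrinking to $y$, then $\|\rho_\eps-g\|_{L^\infty(J_\eps)}\to0$ along that sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\delta>0$, choose $f\in C^1(I)$ with $B\|g-f\|_1<\delta$. Lemma \ref{key}, with $P_\eps=\LT$ and $g_\eps=g$, gives $\|g-\LT^nf\|_\infty<\delta$ for all large $n$. By Lemma \ref{finite}, $\LT^nf$ is continuous at $y$. So the jump of $g$ at $y$ is at most $2\delta$, which proves (1).

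For (2), apply Lemma \ref{key} with $P_\eps=\Le$ and $g_\eps=\rho_\eps$. It lets us fix a large $n$ for which also $\|\rho_\eps-\Le^nf\|_\infty<\delta$ for all small $\eps$ in the sequence. Then
$$\|\rho_\eps-g\|_{L^\infty(J_\eps)}\le2\delta+\sup_{J_\eps}|\Le^nf-\LT^nf|,$$
and the last term tends to $0$ by Lemma \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The densities $\rho_\eps$ are bounded in $BV$, so it suffices to identify the limit $g$ of an arbitrary $L^1$-convergent sequence $\rho_\eps$ with $\eps\to0$. For bounded measurable $\varphi$, stationarity means that
\begin{equation}\label{stationary}
\int\varphi\,\rho_\eps\,dm=\int\Big(\int_{\Omega_\eps}\varphi\circ T_\omega\,d\theta_\eps(\omega)\Big)\rho_\eps\,dm .
\end{equation}
If $\varphi$ is continuous, the inner integral converges boundedly to $\varphi\circ T$ outside $\mathcal C_0$. Thus $g$ is $T$-invariant, and by (A5) we have $g=a\rho_l+(1-a)\rho_r$ for some $a\in[0,1]$.

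Now take $\varphi=\one_{I_l}$ in \eqref{stationary}. Since $\one_{I_l}\circ T_\omega=\one_{I_l}-\one_{H_{l,\omega}}+\one_{H_{r,\omega}}$ almost everywhere, we get the balance of fluxes
$$\int u_{l,\eps}\,\rho_\eps\,dm=\int u_{r,\eps}\,\rho_\eps\,dm .$$
By Lemma \ref{shrink}, $u_{*,\eps}$ vanishes outside finitely many intervals that shrink to the points of $H_0\cap I_*\subseteq E$. On these intervals, $\rho_\eps-g$ tends to $0$ in $L^\infty$ by Lemma \ref{local}(2). On the same intervals $\rho_*$ is bounded away from zero for small $\eps$, by (A5) and Lemma \ref{local}(1), so $\|u_{*,\eps}\|_1=O(\Delta_{*,\eps})$. The balance of fluxes therefore reads
$$\big(a+o(1)\big)\Delta_{l,\eps}=\big(1-a+o(1)\big)\Delta_{r,\eps}.$$
Divide by $\Delta_{l,\eps}+\Delta_{r,\eps}$ and let $\eps\to0$. This gives $a(1-\alpha)=(1-a)\alpha$, that is, $a=\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
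The restriction of $T$ to $I_*$ has the unique acim $\mu_*$. Each $H_{*,\omega}$ is a union of at most $q$ intervals, so $Vu_{*,\eps}\le2q$. The preceding proof shows that $\|u_{*,\eps}\|_1\to0$ and $\|u_{*,\eps}\|_1=O(\Delta_{*,\eps})$. Hence Proposition \ref{general} applies on $I_*$, after rescaling.

We have $H_0\subseteq\mathcal C_0$, since otherwise a branch of $T$ would cross the level $b$ at a point other than $b$, contrary to (A3). By (A4), then, $T^jH_0\cap H_0=\emptyset$ for all $j\ge1$. With Lemma \ref{shrink}, this gives $R_{n,\eps}=\Delta_{*,\eps}$ for fixed $n$ and small $\eps$. The claim follows from \eqref{twolimits}.
\end{proof}

\section{Discussion}
In both problems, Lemma \ref{key} replaces an eigenfunction by a fixed iterate of a known function, with an error that is small in $L^\infty$ and hence small relative to the size of any hole. What remains is a computation over finitely many steps. In Theorem \ref{main} this computation involves only the preimages of $H_0$ under the unperturbed map. The discontinuities of $\rho_\eps$ never have to be located, which is why the noise space can be arbitrary.

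The argument gives no rate of convergence, and no information on the rest of the spectrum of $\Lh$ or $\Le$; for the latter one still needs \cite{KL1}. On the other hand, Lemma \ref{key} uses nothing about $BV$ except that its norm dominates the $L^\infty$ norm. It may therefore help with the higher dimensional problem raised in \cite{BV}, where regularity of the densities near the holes is named as one of the obstacles. We have not carried this out.

\end{document}
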